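\documentclass[12pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotics of Hankel Determinants for Pollaczek-Jacobi Type and General Exponential Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hankel determinant $D_n(t)$ of the Pollaczek-Jacobi type weight
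$$
w(x,t)=(1-x^2)^\al\e^{-\frac{t}{1-x^2}},\qquad x\in(-1,1),\;\;\al\in\R,\;\;t>0.
$$
Min and Chen derived its large $n$ expansion from a Coulomb fluid ansatz, up to two unknown constants. We prove the expansion to all orders and evaluate both constants. For $\al>-1$ we also give an asymptotic formula which is uniform over all $t>0$. It determines the constant in the large argument asymptotics of the associated Painlev\'e III tau function.

The constants come from a finite $n$ estimate for general potentials, which uses only two derivatives of the potential. From the same estimate we obtain the asymptotics of the Hankel determinant, including the multiplicative constant, for every exponential weight in the Levin-Lubinsky class $\mathcal F(C^2)$, on a bounded or unbounded interval.
\end{abstract}

$\mathbf{Keywords}$: Hankel determinant; Pollaczek-Jacobi type weight; Exponential weights;

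Strong Szeg\H{o} theorem; Riemann-Hilbert problem; Asymptotic expansions.

$\mathbf{Mathematics\:\: Subject\:\: Classification\:\: 2020}$: 42C05, 41A60, 60B20, 33E17.

\section{Introduction}
Hankel determinants connect orthogonal polynomials with random matrix theory. For a weight $w$ on the real line one has
\begin{equation}\label{heine}
D_n[w]:=\det\Big(\int x^{i+j}w(x)dx\Big)_{i,j=0}^{n-1}=\prod_{j=0}^{n-1}h_j=\frac1{n!}\int_{\R^n}\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^nw(x_j)dx_j,
\end{equation}
where $h_j$ is the squared norm of the monic orthogonal polynomial of degree $j$. For regular perturbations of the Jacobi weight, which belong to the Szeg\H{o} class, the large $n$ behavior of $D_n$ is known together with its multiplicative constant \cite{KMVV,DIK}.

Less is known for weights that vanish exponentially fast at the ends of their support. Levin and Lubinsky \cite{LL} obtained the asymptotics of $h_n$ for wide classes of such weights, but the constant in $D_n$ cannot be recovered from the asymptotics of $h_n$. It is left undetermined, for example, by Claeys, Krasovsky and Minakov \cite{CKM} for the Freud weight $\e^{-|x|^k}$, and by Min and Wu \cite{MW} for the weight $x^\al\e^{-x-t/x}$. See \cite{DMP} for the subleading term of the free energy of Freud $\beta$-ensembles.

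Chen and Dai \cite{ChenDai} related the weight $x^\al(1-x)^\beta\e^{-t/x}$ to Painlev\'e V. Double scaling limits of determinants with such a singularity are described by Painlev\'e III \cite{XDZ,CC,CCF}. Chen and Chen \cite{CC} conjectured the constant in the large argument expansion of the limit, and the same value was proposed in \cite{CCF}.

Our starting point is the weight
\begin{equation}\label{wei}
w(x,t):=(1-x^2)^\al\e^{-\frac{t}{1-x^2}},\qquad x\in(-1,1),\;\;\al\in\R,\;\;t>0,
\end{equation}
and its Hankel determinant $D_n(t)$. For fixed $\al>0$ and $t>0$, Min and Chen \cite{MC} expanded $\ln D_n(t)$ up to $O(n^{-1})$. They took the form of the expansion from the Coulomb fluid approximation and computed the coefficients from difference equations. Their result contains an undetermined part $-\tilde c_1(\al)n-\tilde c_0(\al)$, and they conjectured that $\tilde c_1(\al)=\al\ln4$. In Theorem \ref{fixed} we prove the expansion to all orders, for every real $\al$, and show that
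\begin{equation}\label{consts}
\tilde c_1(\al)=\al\ln4-\ln2\pi,\qquad \tilde c_0(\al)=\frac{60\al^2-1}{36}\ln2+\frac{\ln3}{12}-\zeta'(-1),
\end{equation}
where $\zeta$ is the Riemann zeta function. Theorem \ref{large} allows $\al$ and $t$ to vary with $n$. Theorem \ref{unif} covers the whole range $0<t<\infty$ when $\al>-1$. It also shows that the constant conjectured in \cite{CC} must be corrected by $-\zeta'(-1)-\frac1{24}\ln3$.

These results rest on a general formula. For a weight $\e^{-V}$, let $F$ be the energy of the equilibrium measure of mass $n$, and let $M_\pm$ be the normalized coefficients of its square root decay at the two edges; see (\ref{F}) and (\ref{M}). We define $\mathcal R_n$ by
\begin{equation}\label{main}
\ln D_n[\e^{-V}]=-F+n\ln2\pi+\zeta'(-1)-\frac1{24}\ln\frac{M_+M_-}{16}+\mathcal R_n.
\end{equation}
The term with $M_\pm$ is the genus one free energy of Ambj{\o}rn et al. \cite{ACKM}. It is known that $\mathcal R_n\to0$ when $V$ is $n$ times a fixed real analytic, one-cut regular potential \cite{EM,BG,BWW,Charlier}. There are analogues for hard edges, several cuts and critical edges \cite{CG,CFWW,DDL}, again for analytic potentials. These results do not apply to (\ref{wei}), since the poles of its potential approach the support as $n$ grows.

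Theorem \ref{gen} bounds $\mathcal R_n$ for finite $n$ under scale invariant conditions on $V''$. Theorem \ref{LLthm} deduces that $\mathcal R_n\to0$ for every weight in the class $\mathcal F(C^2)$ of \cite{LL}. This is an analogue of the strong Szeg\H{o} theorem for Freud, Erd\H{o}s and Pollaczek type weights, with no assumption of analyticity or symmetry.

To prove it, we move the equilibrium measure to the semicircle law by a family of changes of variables. This idea is due to Shcherbina \cite{Sh} and Bekerman, Figalli and Guionnet \cite{BFG}, and its infinitesimal form is the loop equation used by Johansson \cite{Jo}. We express the derivative of the partition function through the Riemann-Hilbert problem of Fokas, Its and Kitaev \cite{FIK}, and estimate it by a $\db$ argument in the spirit of McLaughlin and Miller \cite{MM}. We work in the variable $\operatorname{artanh}x$, in which the errors from all length scales near the edges can be summed.

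In Section 2 we state the conditions on the potential and reduce the problem to a model weight. In Section 3 we deform the model weight to the Gaussian one and bound $\mathcal R_n$. Section 4 treats the class $\mathcal F(C^2)$, and Section 5 treats the weight (\ref{wei}).

\section{Coulomb Fluid and Reduction to a Model Weight}
Let $I$ be an open interval and let $V\in C^1(I)$ have a locally absolutely continuous derivative. We set $\e^{-V}=0$ outside $I$, and we allow $V$ to depend on $n$. Suppose that $[a,b]\subset I$ satisfies
\begin{equation}\label{ends}
\int_a^b\frac{V'(x)dx}{\sqrt{(b-x)(x-a)}}=0,\qquad \int_a^b\frac{xV'(x)dx}{\sqrt{(b-x)(x-a)}}=2\pi n.
\end{equation}
Suppose also that $V''\in L^q(a,b)$ for some $1<q\le2$, and that $V''$ is bounded near $a$ and $b$. It is classical \cite{ST,LL} that
\begin{equation}\label{sig}
\s(x):=\frac{\sqrt{(b-x)(x-a)}}{2\pi^2}\int_a^b\frac{V'(x)-V'(y)}{x-y}\frac{dy}{\sqrt{(b-y)(y-a)}}
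\end{equation}
has integral $n$ over $[a,b]$, and that $U(x):=V(x)-2\int\ln|x-y|\s(y)dy-A$ vanishes on $[a,b]$ for a suitable constant $A$. Write $V(\frac{a+b}2+\frac{b-a}2\cos\theta)=V_0+2\sum_{j\ge1}V_j\cos j\theta$. The cosine series of the logarithmic kernel gives $A=V_0-2n\ln\frac{b-a}4$ and
\begin{equation}\label{F}
F:=\int V\s\,dx-\iint\ln|x-y|\s(x)\s(y)dxdy=-n^2\ln\frac{b-a}4+nV_0-\frac12\sum_{j\ge1}jV_j^2.
\end{equation}

On $(a,b)$ we put
$$
p(x):=\frac12\ln\frac{x-a}{b-x},\qquad r(x):=\frac{dx}{dp}=\frac{2(x-a)(b-x)}{b-a},\qquad m(x):=r(x)\s(x),
$$
so that $m$ is the density in the variable $p$. Formula (\ref{sig}) is equivalent to
\begin{equation}\label{green}
\s(x)=\frac1{2\pi^2}\int_a^b\G\big(p(x)-p(y)\big)V''(y)dy,\qquad \G(p):=\ln\coth\frac{|p|}2\ge2\e^{-|p|};
\end{equation}
compare \cite{LL}. To see this, take $[a,b]=[-1,1]$ and $V'(\cos\theta)=\sum c_j\cos j\theta$. Then $2\pi\s=\sum c_j\sin j\theta$ and $V''\sin\theta=\sum jc_j\sin j\theta$, while the kernel $\G$ equals $2\sum j^{-1}\sin j\theta\sin j\theta'$.

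Let $\s^*$ be given by (\ref{green}) with $|V''|$ in place of $V''$, and let
\begin{equation}\label{M}
M_\pm:=\frac{b-a}{2\pi}\int_a^b\e^{\pm p(x)}V''(x)dx,\qquad \rho_\pm:=(b-a)M_\pm^{-2/3}.
\end{equation}
Then $\s(x)\sim\frac2\pi\rho_+^{-3/2}\sqrt{b-x}$ as $x\to b$, and similarly at $a$. Thus $\rho_\pm$ are the scales of the eigenvalue spacing at the edges. If $[a,b]=[-1,1]$ and $\s=\frac1{2\pi}M(x)\sqrt{1-x^2}$, then $M_\pm=M(\pm1)$.

We impose the following conditions, with numbers $K\ge1$ and $\ep\ge K^{-1}n^{-1/3}$.
\begin{itemize}
\item[(H1)] $\s^*\le K\s$ on $(a,b)$.
\item[(H2)] $r^2|V''|\le\mathsf k\,m\min\{1,\ep m^{1/3}\}$ a.e.\ on $(a,b)$, for a function $\mathsf k\ge0$ such that $\int\mathsf k^qdp\le K$ over every $p$-interval of length one.
\item[(H3)] $V$ is convex on each component of $I\setminus[a,b]$. The intervals $[a-\rho_-/\ep,a]$ and $[b,b+\rho_+/\ep]$ lie in $I$, and on them $\rho_-^2V''\le K\ep$ and $\rho_+^2V''\le K\ep$ a.e., respectively.
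\end{itemize}
In Sections 2 and 3 we fix $\vt\in(0,1]$ with $\vt<3(1-1/q)$ and assume that $\ep$ is sufficiently small. The constants $c,C>0$ and those in $O$, $\lesssim$ and $\asymp$ depend only on $K$, $q$ and $\vt$, unless stated otherwise.

The conditions, the numbers $M_\pm$ and the product $\e^FD_n$ are invariant under increasing affine changes of $x$. We therefore take $[a,b]=[-1,1]$, so that $x=\tanh p$. For the Gaussian potential $2nx^2$ one has $m=\frac{2n}\pi\sech^3p$ and $M_\pm=4n$. We compare $\s$ with this case through the increasing function $f$ defined by
\begin{equation}\label{f}
\int_{-1}^{\tanh p}\s(x)dx=\frac{2n}\pi\int_{-\infty}^{f(p)}\sech^3P\,dP.
\end{equation}
We use the notation
$$
[\phi]_p:=\|\phi\|_{L^\infty(p-1,p+1)}+\|\phi'\|_{L^q(p-1,p+1)},\qquad \eta(P):=\min\{1,\ep n^{1/3}\e^{-|P|}\}.
$$

\begin{lemma}\label{map}
Under (H1) and (H2), we have
\begin{equation}\label{adm}
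f'(p)\asymp1,\qquad [f'-1]_p\lesssim\eta(f(p)),\qquad p\in\R,
\end{equation}
and
\begin{equation}\label{intf}
\int_\R(f'-1)dp=-\frac13\ln\frac{M_+M_-}{16n^2}.
\end{equation}
\end{lemma}
\begin{proof}
Regard $\s$, $m$ and $\varrho:=rV''/(2\pi^2)$ as functions of $p$. Then $\s=\G*\varrho$, $\s^*=\G*|\varrho|$ and $M_+=2\pi\int\e^p\varrho\,dp$. Put $B:=\e^{-|\cdot|}*|\varrho|$. The function $\e^pB$ is nondecreasing, $\e^{-p}B$ is nonincreasing, and $\s^*\ge2B$.

The number $S:=\sup\s^*/B$ is finite, because $\e^{2|p|}\varrho$ is bounded at infinity. By (H2), $|\varrho|\le S\mathsf kB$. Split the convolution $\G*|\varrho|$ at distance $h\le1$ and apply H\"older's inequality to the near part. This gives $S\le C_h+CS\|\G\|_{L^{q'}(-h,h)}$, where $q'=q/(q-1)$. Taking $h$ small, we get $S\lesssim1$. By (H1), therefore, $\s\asymp B$ and $m\asymp\e^{-2|p|}B$. The last function decays in $|p|$ at an exponential rate between $1$ and $3$. Hence $B(0)\asymp n$ and
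\begin{equation}\label{mf}
m(p)\asymp\min\Big\{\int_{-\infty}^pm,\int_p^\infty m\Big\}\asymp n\e^{-3|f(p)|}.
\end{equation}
Since $\e^p\s\to M_+/\pi$ as $p\to+\infty$, we also have $\s\lesssim M_+\e^{-p}$ and $M_+\gtrsim n$.

Next, $\G'(p)=-1/\sinh p$ differs from $-1/p$ by a bounded function. The $L^q$ boundedness of the Hilbert transform gives $[\s]_p\lesssim B(p)$. From (\ref{f}),
\begin{equation}\label{fp}
f'=\frac{\pi m}{2n}\cosh^3f,\qquad \frac{f''}{f'}=\frac{\s'}{\s}-2\tanh p+3f'\tanh f.
\end{equation}
Thus $f'\asymp1$ and $[f'-1]_p\lesssim1$.

It remains to improve this near the edges. Put $\delta(p):=\ep M_+^{1/3}\e^{-p}$, and note that $\e^{-p}\lesssim\delta(p)$. For $p\ge0$, (H2) gives $|\varrho|\lesssim\mathsf k\ep M_+^{4/3}\e^{-2p}$. The kernel $\G_1(p):=\G(p)-2\e^{-p}$ and its derivative are $O(\e^{-3p})$ for $p\ge1$ and $O(\e^{-p})$ for $p\le-1$. Estimating the contributions of the two half-lines separately, we find
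\begin{equation}\label{edge}
\big[\s-\pi^{-1}M_+\e^{-(\cdot)}\big]_p=[\G_1*\varrho]_p\lesssim\ep M_+^{4/3}\e^{-2p}+B(0)\e^{-3p}\lesssim M_+\e^{-p}\delta(p),\qquad p\ge3.
\end{equation}
Define $p_+\ge3$ by $\delta(p_+)=c$, with $c$ small. For $p\ge p_+$ we have $m=\frac4\pi M_+\e^{-3p}(1+O(\delta))$. Hence $f(p)>0$ and $\e^{-f}\lesssim\eta(f)\asymp\ep m^{1/3}\asymp\delta$. Integrating $m$ from $p$ to $\infty$ and using (\ref{f}), we obtain
\begin{equation}\label{fedge}
4n\e^{-3f(p)}=M_+\e^{-3p}(1+O(\delta)).
\end{equation}
Now (\ref{fp}) and (\ref{edge}) give $[f'-1]_p\lesssim\delta\asymp\eta(f)$. The same argument applies to the left of a corresponding point $p_-$. On $[p_-,p_+]$, (\ref{mf}) shows that $m\gtrsim\ep^{-3}$, so that $\eta(f)\asymp1$. This proves (\ref{adm}). Letting $p\to\pm\infty$ in (\ref{fedge}) and its counterpart gives (\ref{intf}).
\end{proof}

Any $f$ satisfying (\ref{adm}) defines a model weight on $\R$, as follows. Define $\s_f$ by (\ref{f}) and put $g_f(z):=\int\ln(z-x)\s_f(x)dx$. Let $\chi_f=1$ on $[-1,1]$ and
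$$
\chi_f(\coth p):=\exp\Big(-4n\int_{|f(p)|}^\infty\frac{dP}{\sinh^3P}\Big),\qquad p\ne0.
$$
Then set
$$
w_f:=\chi_f|\e^{-2g_f}|,\qquad Z[f]:=D_n[w_f]\exp\iint\ln|x-y|\s_f(x)\s_f(y)dxdy.
$$
For $f=\id$ the weight is a constant multiple of $\e^{-2nx^2}$, and $D_n[\e^{-2nx^2}]=(2\pi)^{n/2}(4n)^{-n^2/2}G(n+1)$, where $G$ is the Barnes function. Consequently,
\begin{equation}\label{gauss}
\ln Z[\id]=n\ln2\pi-\frac1{12}\ln n+\zeta'(-1)+O(n^{-2}).
\end{equation}

\begin{lemma}\label{red}
Under (H1)--(H3), the function $f$ in (\ref{f}) satisfies $\ln D_n[\e^{-V}]+F=\ln Z[f]+O(\ep)$.
\end{lemma}
\begin{proof}
Write $g=g_f$. We have $\e^{A-V}=\e^{-U}|\e^{-2g}|$ and $F=nA+\iint\ln|x-y|\s(x)\s(y)dxdy$. So we must compare the weights $\chi|\e^{-2g}|$ for $\chi=\e^{-U}$ and $\chi=\chi_f$.

If $P$ is a polynomial of degree less than $n$, then $P\e^{-g}$ is analytic off $[-1,1]$ and vanishes at infinity. Cauchy's formula and the Cauchy-Schwarz inequality give
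$$
|P(x)\e^{-g(x)}|^2\le\frac{2}{\pi^2(x^2-1)}\int_{-1}^1|P\e^{-g}|^2dy,\qquad x\in\R,\;|x|>1.
$$
Along the segment $w_s$ joining the two weights, $\partial_s\ln D_n[w_s]=\int K_s\,\partial_sw_s\,dx$, where $K_s(x)=\sup_P|P(x)|^2/\int|P|^2w_s$ is the diagonal of the Christoffel-Darboux kernel. It is therefore enough to show that
\begin{equation}\label{tail}
\int_{|x|>1}|\e^{-U}-\chi_f|\frac{dx}{x^2-1}\lesssim\ep.
\end{equation}

For $x=\coth p>1$ in $I$, the analogue of (\ref{sig}) outside the support reads
$$
U'(x)=\frac{\sqrt{x^2-1}}\pi\int_{-1}^1\frac{V'(x)-V'(y)}{x-y}\frac{dy}{\sqrt{1-y^2}}=V'(x)-V'(1)+4\pi\int_\R\arctan(\e^{p'-p})\varrho(p')dp'.
$$
The kernel $\arctan(\e^{-p})-\e^{-p}$ obeys the bounds used for $\G_1$. As in (\ref{edge}), the last term is $2M_+\e^{-p}(1+O(\delta))$ for $p\ge3$. Put $\tau:=(x-1)/\rho_+$. For $\tau\le1/\ep$ we have $\delta\asymp\ep\sqrt\tau\le\sqrt\ep$. By (H3) and (\ref{fedge}), both $U$ and $-\ln\chi_f$ then equal
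$$
\tfrac83\tau^{3/2}\big(1+O(\ep\sqrt\tau)\big).
$$
Since $dx/(x^2-1)\le d\tau/\tau$, this range contributes $O(\ep)$ to (\ref{tail}). For $\tau>1/\ep$, the convexity of $U$ gives $U\ge\tau$, so the contribution of $\e^{-U}$ is $O(\ep)$. The left edge is treated in the same way. On the remaining set we have $-\ln\chi_f\ge n\e^{-3|f|}\gtrsim\ep^{-3/2}$ and $|dx|/(x^2-1)=|dp|\asymp|df|$. Hence $\chi_f$ also contributes $O(\ep)$.
\end{proof}

Finally, we rewrite $Z[f]$ in the variable $\la=p+iy$, where $z=\tanh\la$. The real $z$-axis corresponds to $\Gamma:=\{y\in\frac\pi2\Z\}$, which consists of two lines on the cylinder $\C/\pi i\Z$. Let $\nu:=\sum_j\delta_{x_j}-\s_f\,dx$, regarded as a measure on these lines. It has total mass zero, and $\tanh\la-\tanh\la'=\sinh(\la-\la')/(\cosh\la\cosh\la')$. Thus (\ref{heine}) becomes
\begin{equation}\label{cyl}
Z[f]=\frac1{n!}\int\exp\Big(\iint_{\la\ne\la'}\ln|\sinh(\la-\la')|\,d\nu(\la)d\nu(\la')\Big)\prod_{j=1}^n\chi_f(\tanh\la_j)|d\la_j|.
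\end{equation}
In particular, $Z[f(\cdot+p_0)]=Z[f]$. Such a translation preserves (\ref{adm}) and (\ref{intf}), so we may assume that $f(0)=0$.

\section{Deformation to the Gaussian Weight and the Riemann-Hilbert Problem}
We call $f$ \emph{admissible} if it satisfies (\ref{adm}) and $f(0)=0$. The aim of this section is to compare $Z[f]$ with $Z[\id]$ for such $f$. Note that $f-\id$ is bounded, although not uniformly in $n$.

For admissible $f$ the density $\s_f$ is H\"older continuous on $\R$. The weight $w_f$ is therefore Lipschitz, and it has Gaussian decay together with its derivative. Let $Y(z)$ solve the Riemann-Hilbert problem of \cite{FIK} for $w_f$, and put $T:=Y\e^{-g_f\s_3}$, where $\s_3=\operatorname{diag}(1,-1)$. Then $T$ is analytic off $\R$, $T(\infty)$ is the identity matrix $\mathbf 1$, $\det T=1$, and
\begin{equation}\label{jump}
T_+=T_-\begin{pmatrix}\e^{-2\pi i\mathcal N}&\chi_f\\0&\e^{2\pi i\mathcal N}\end{pmatrix}\quad\text{on }\R,\qquad \mathcal N(x):=\int_x^\infty\s_f.
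\end{equation}
In each closed half-plane, $T$ is locally H\"older continuous with every exponent less than one. From now on we regard $T$ as a function of $\la$, and primes on matrices denote $\partial_\la$.

Let $\E$ be the expectation in the ensemble (\ref{heine}) with weight $w_f$. By \cite{BDS},
$$
\E\prod_{j=1}^n\frac{z-x_j}{z'-x_j}=\big(Y(z')^{-1}Y(z)\big)_{11}.
$$
Multiply by $\e^{g_f(z')-g_f(z)}$, apply $-\partial_\la\partial_{\la'}$ and set $\la'=\la$. Since $T^{-1}T'$ is traceless, we get
\begin{equation}\label{Q}
Q_f(\la):=\E\Big(\int\coth(\la-\la')d\nu(\la')\Big)^2=\frac12\tr\big[(T^{-1}T')^2\big],\qquad\la\notin\Gamma.
\end{equation}

We shall need to extend functions from $\Gamma$ to the plane. Let $d=d(\la)$ be the distance from $\la$ to $\Gamma$. Fix a smooth, odd, $\frac\pi2$-periodic function $\theta$ such that $\theta(y)=y$ near $0$ and $0\le\theta(y)\le\min\{y,c\}$ on $[0,\frac\pi4]$, with $c$ small. For a real function $\phi$ on $\R$, put
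$$
\tilde\phi(p+iy):=\phi(p)+i\big[\phi(p+\theta(y))-\phi(p)\big].
$$
This equals $\phi(p)$ on $\Gamma$. Since $2\db\tilde\phi=(1-i)(\phi'(p)-\phi'(p+\theta))+(1-\theta')\phi'(p+\theta)$, we have
$$
|\db\tilde\phi|\lesssim\int_{p-d}^{p+d}|\phi''|+d\,|\phi'(p+\theta)|.
$$
Write $\eta_j:=\eta(f(j))$ for $j\in\Z$. If $[\phi']_p\lesssim\eta(f(p))$, then Young's inequality gives
\begin{equation}\label{ext}
\|\db\tilde\phi(\cdot+iy)\|_{L^1(j-1,j+1)}\lesssim\eta_jd,\qquad
\|\db\tilde\phi(\cdot+iy)\|_{L^\kappa(j-1,j+1)}\lesssim\eta_jd^{1+\frac1\kappa-\frac1q}\quad(q\le\kappa\le\infty).
\end{equation}

\begin{lemma}\label{deform}
Let $f$ be admissible and $k:=f^{-1}$. For $0\le s\le1$ put $k_s:=(1-s)\id+sk$, $f_s:=k_s^{-1}$ and $\phi_s:=(k-\id)\circ f_s$. Then $f_s$ is admissible and $[\phi_s']_p\lesssim\eta(f_s(p))$, uniformly in $s$. Moreover,
\begin{equation}\label{ds}
\frac{d}{ds}\ln Z[f_s]=-\frac1\pi\iint_{\C/\pi i\Z}Q_{f_s}\,\db\tilde\phi_s\,dp\,dy.
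\end{equation}
\end{lemma}
\begin{proof}
Condition (\ref{adm}) is equivalent to $k'\asymp1$ and $[k'-1]_P\lesssim\eta(P)$. These conditions are convex in $k$ and hold for the identity. This proves the first assertions.

Let $k_s$ act on the real part of the points of $\Gamma$. In the integral (\ref{cyl}) for $Z[f_s]$, replace each $\la_j$ by $k_s(\la_j)$. The background measure and the factors $\chi$ become those of the Gaussian case, and the Jacobian supplies the diagonal terms in
$$
\frac{Z[f_s]}{Z[\id]}=\E_{\id}\exp\iint\ln\Big|\frac{\sinh(k_s(\la_1)-k_s(\la_2))}{\sinh(\la_1-\la_2)}\Big|d\nu(\la_1)d\nu(\la_2).
$$
For fixed $n$ the kernel and its $s$-derivative are bounded. Differentiating and changing back the variables, we find
\begin{equation}\label{loop}
\frac d{ds}\ln Z[f_s]=\E_{f_s}\iint\big(\tilde\phi_s(\la_1)-\tilde\phi_s(\la_2)\big)\coth(\la_1-\la_2)d\nu(\la_1)d\nu(\la_2).
\end{equation}
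By Liouville's theorem, $\tilde\phi_s(\la_1)+\frac1\pi\iint\coth(\la-\la_1)\db\tilde\phi_s(\la)dp\,dy$ is constant. We insert this in (\ref{loop}) and use
$$
\big[\coth(\la-\la_1)-\coth(\la-\la_2)\big]\coth(\la_1-\la_2)=\coth(\la-\la_1)\coth(\la-\la_2)-1.
$$
By (\ref{ext}) with $\kappa=\infty$, the resulting $\la$-integral converges absolutely and uniformly for $\la_1,\la_2\in\Gamma$, including the diagonal. The term $-1$ drops out because $\nu$ has mass zero. This gives (\ref{ds}).
\end{proof}

We will show that $Q_f$ is close to $\frac14$. For this we use the classical asymptotics of the Hermite polynomials in the following form. Let $T_0$ be the matrix $T$ for $f=\id$, and put
$$
\Omega:=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix},\qquad \Psi(\la):=\e^{\la\s_3/2}\Omega^{-1}T_0(\la),\qquad \mathfrak m:=n\e^{-3|p|}.
$$

\begin{lemma}\label{herm}
Where $\mathfrak m\gtrsim1$, the matrix $\Psi$ is bounded, the first column of $\Psi'$ is $O(\mathfrak m^{-1}+\mathfrak m\e^{-c\mathfrak md})$, and the second column is $O(\mathfrak m^{-1})$. Where $\mathfrak m\lesssim1$, we have $\Psi'\Psi^{-1}=O(1)$.
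\end{lemma}
\begin{proof}
We recall the outcome of the steepest descent analysis in \cite{DKMVZ}. Let $N:=\Omega\big(\frac{z-1}{z+1}\big)^{\s_3/4}\Omega^{-1}$. Outside two fixed discs around $\pm1$ one has $T_0=R_0N\mathcal L$. In the disc around $1$,
\begin{equation}\label{airy}
T_0=R_0\,\Omega\Big(\frac{z-1}{(z+1)\xi}\Big)^{\s_3/4}\mathsf A(\xi)\,\e^{\frac23\xi^{3/2}\s_3},
\end{equation}
and a symmetric formula holds around $-1$. The factors have the following properties.
\begin{itemize}
\item $R_0-\mathbf 1$ and $(1+|z|^2)\partial_zR_0$ are $O(1/n)$.
\item $\mathcal L=\mathbf 1$ outside a lens around $(-1,1)$. Inside the lens, $\mathcal L$ is lower triangular with unit diagonal, and its remaining entry is the continuation of $\pm\e^{\mp2\pi i\mathcal N}$ to $\pm\Im z>0$. This entry is $O(\e^{-c\mathfrak md})$, and its logarithmic $\la$-derivative is $O(\mathfrak m)$.
\item $n^{-2/3}\xi$ is a fixed conformal map vanishing at $z=1$. The matrix $\mathsf A$ consists of Airy functions and their derivatives, and extends from each half-plane to an entire function.
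\item $\Omega\,\xi^{-\s_3/4}\mathsf A(\xi)\e^{\frac23\xi^{3/2}\s_3}\mathcal L^{-1}=\mathbf 1+O(\xi^{-3/2})$ for $|\xi|\gtrsim1$, and this estimate may be differentiated.
\end{itemize}
In each strip of $\C\setminus\Gamma$, $\Psi$ is a constant unitary matrix times $N^{-1}T_0$. We have $|\xi|^{3/2}\asymp\mathfrak m$ and $\partial_\la\xi=O(\xi)$, and conjugation by $N$ costs a factor $O(\e^{|p|})$. Hence, for $\mathfrak m\gtrsim1$, $N^{-1}T_0=(\mathbf 1+\Xi)\mathcal L$ with $\Xi,\Xi'=O(1/\mathfrak m)$. This gives the first assertion.

For $\mathfrak m\lesssim1$ and $p>0$, (\ref{airy}) shows that $\hat T:=n^{\s_3/6}\Omega^{-1}T_0$ is bounded and that $\hat T'=O(\mathfrak m^{2/3})$. Since $\Psi=(n^{-1/3}\e^\la)^{\s_3/2}\hat T$, we get $\Psi'\Psi^{-1}=\frac12\s_3+O(\mathfrak m^{1/3})$. The case $p<0$ is symmetric.
\end{proof}

Choose $\mu$ with $\vt/3<\mu<1-1/q$. Define $\kappa>2$ by $2/\kappa=\mu+1/q$, and put $\gamma:=1-2/\kappa>0$. For admissible $f$ let $m_j:=1+n\e^{-3|f(j)|}$. The numbers $m_j-1$ decrease geometrically in $|j|$, and $\eta_j\le\ep^\vt(m_j-1)^{\vt/3}$. Hence
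\begin{equation}\label{sum}
\sum_{j\in\Z}\eta_jm_j^{-\mu}\lesssim\ep^\vt.
\end{equation}

\begin{lemma}\label{Qlem}
For admissible $f$ there are numbers $e_j\ge0$ with $\sum_je_j\lesssim\ep^\vt$ such that
\begin{equation}\label{Qest}
\Big|Q_f(\la)-\frac14\Big|\lesssim\big(1+e_jd^{\gamma-1}\big)\big(m_j^{-1}+m_j\e^{-cm_jd}+e_jd^{\gamma-1}\big),\qquad|p-j|\le\tfrac12.
\end{equation}
\end{lemma}
\begin{proof}
We first remove the jumps of $T$. Put
$$
\hat f(\la):=\la+\widetilde{(f-\id)}(\la)=f(p)+i\big[y-\theta(y)+f(p+\theta(y))-f(p)\big].
$$
Since $f'\asymp1$ and $\theta$ is small, $\hat f$ is uniformly Lipschitz, maps each strip of $\C\setminus\Gamma$ into itself, and satisfies $d(\hat f(\la))\asymp d(\la)$. By (\ref{jump}) and the definition of the model weight, $T$ and $T_0\circ\hat f$ have the same jumps. Thus $H:=T\,(T_0\circ\hat f)^{-1}\Omega$ is continuous on $\C$. By H\"older continuity at $z=\pm1$, there are matrices $H_\pm$ such that $\e^{3|p|/2}(H-H_\pm)$ is bounded as $p\to\pm\infty$. No uniformity in $n$ is needed here.

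Choose a constant matrix $X$ with nonzero rows such that $(XH_+)_{12}=(XH_-)_{21}=0$, and set
$$
\Phi:=\e^{\la\s_3/2}XT,\qquad R:=\Phi\,(\Psi\circ\hat f)^{-1}=\e^{\la\s_3/2}XH\e^{-\hat f\s_3/2}.
$$
Since $\hat f-\la$ is bounded, the choice of $X$ makes $R$ bounded. Moreover, $R$ is continuous, $R(\la+\pi i)=\s_3R(\la)\s_3$, and
$$
\db R=-RW,\qquad W:=\db\hat f\cdot(\Psi'\Psi^{-1})\circ\hat f.
$$

Next we estimate $R$ on the cylinder $\C/2\pi i\Z$. Let $\mathcal B_j$ be the part of this cylinder where $|p-j|\le1$. Lemma \ref{herm} gives $|W|\lesssim|\db\hat f|(m_j^{-1}+m_j\e^{-cm_jd})$ on $\mathcal B_j$. Using (\ref{ext}) and integrating in $y$, we get
\begin{equation}\label{W}
\|W\|_{L^\kappa(\mathcal B_j)}\lesssim\eta_jm_j^{\frac1q-\frac2\kappa}=\eta_jm_j^{-\mu}.
\end{equation}
The operator
$$
\mathcal Kh(\la):=\frac1{2\pi}\iint_{\C/2\pi i\Z}\coth\frac{\la-\la'}2\,h(\la')dp'dy'
$$
satisfies $\db\mathcal Kh=h$. Away from its pole, its kernel is bounded and has an exponentially decaying derivative. The planar Cauchy transform maps $L^\kappa$ locally into the H\"older class $C^\gamma$. Writing $|\cdot|_{\gamma,j}$ for the H\"older seminorm on $\mathcal B_j$, we therefore have
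\begin{equation}\label{K}
\|\mathcal Kh\|_\infty+\sum_j|\mathcal Kh|_{\gamma,j}\lesssim\sum_j\|h\|_{L^\kappa(\mathcal B_j)}.
\end{equation}
By Liouville's theorem, $R+\mathcal K(RW)$ is a constant matrix. It is diagonal, by the symmetry under $\la\mapsto\la+\pi i$. By (\ref{sum}), (\ref{W}) and (\ref{K}), the map $h\mapsto\mathcal K(hW)$ has norm $O(\ep^\vt)<\frac12$ on bounded row vectors. If a diagonal entry of the constant matrix vanished, then so would the corresponding row of $R$, and hence that of $X$. We may thus rescale the rows of $X$ so that the constant matrix is $\mathbf 1$. It follows that
$$
R=\mathbf 1+O(\ep^\vt),\qquad \sum_je_j\lesssim\ep^\vt,\qquad\text{where } e_j:=|R|_{\gamma,j}.
$$

In particular, $X$ is invertible and $\det\Phi$ is a constant close to $1$. From (\ref{Q}),
\begin{equation}\label{QPhi}
Q_f-\frac14=\frac12\tr\Big[\Big(\Phi'\Phi^{-1}-\frac{\s_3}2\Big)^2\Big]-\frac14=-\frac12\tr(\s_3\Phi'\Phi^{-1})-\det(\Phi'\Phi^{-1}).
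\end{equation}
Fix $\la_0$ with $|\Re\la_0-j|\le\frac12$, and let $d=d(\la_0)$. The matrix $\Phi=R\,(\Psi\circ\hat f)$ is analytic on the disc $|\la-\la_0|\le d/2$, where $R$ varies by $O(e_jd^\gamma)$.

If $m_j\ge2$, then $\Phi^{\pm1}$ are bounded. We apply Cauchy's estimate to $\Phi-\Phi(\la_0)$ and use Lemma \ref{herm}. The two columns of $\Phi'(\la_0)$ are then
$$
O\big(m_j^{-1}+m_j\e^{-cm_jd}+e_jd^{\gamma-1}\big)\qquad\text{and}\qquad O\big(m_j^{-1}+e_jd^{\gamma-1}\big).
$$
If $m_j<2$, Lemma \ref{herm} gives $\Psi(\hat f(\la))\Psi(\hat f(\la_0))^{-1}=\mathbf 1+O(d)$ on the disc. So $\Phi(\la)\Phi(\la_0)^{-1}=\mathbf 1+O(d+e_jd^\gamma)$, and $\Phi'\Phi^{-1}(\la_0)=O(1+e_jd^{\gamma-1})$. In both cases (\ref{QPhi}) yields (\ref{Qest}).
\end{proof}

\begin{theorem}\label{gen}
Let $K\ge1$, $1<q\le2$ and $0<\vt\le1$ with $\vt<3(1-1/q)$. There are constants $\ep_0,C>0$, depending only on $K$, $q$ and $\vt$, with the following property. If $V$ is as in Section 2 and satisfies (H1)--(H3) with $K^{-1}n^{-1/3}\le\ep\le\ep_0$, then the remainder in (\ref{main}) satisfies
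$$
|\mathcal R_n|\le C\ep^\vt.
$$
\end{theorem}
\begin{proof}
Multiply the right-hand side of (\ref{Qest}) by $d$ and integrate over $0\le y\le\pi$. Since $\gamma>0$ and $e_j\lesssim1$, the result is $O(m_j^{-1}+e_j)$. We apply this to $f_s$. By (\ref{ext}) and (\ref{sum}),
$$
\iint_{\C/\pi i\Z}\Big|Q_{f_s}-\frac14\Big||\db\tilde\phi_s|\,dp\,dy\lesssim\sum_j\eta_j(m_j^{-1}+e_j)\lesssim\ep^\vt.
$$
On the other hand,
$$
\iint_{\C/\pi i\Z}\db\tilde\phi_s\,dp\,dy=\frac\pi2\big[\phi_s(+\infty)-\phi_s(-\infty)\big]=-\frac\pi2\int_\R(f'-1)dp.
$$
Integrating (\ref{ds}) over $s$ and using (\ref{intf}), we obtain
$$
\ln\frac{Z[f]}{Z[\id]}=\frac18\int_\R(f'-1)dp+O(\ep^\vt)=-\frac1{24}\ln\frac{M_+M_-}{16n^2}+O(\ep^\vt).
$$
The theorem now follows from (\ref{gauss}) and Lemma \ref{red}.
\end{proof}

\begin{remark}
For $q>3/2$ the bound is $C\ep$, and this order is optimal under (H1)--(H3). Take $V=2nx^2+cn^{-1/3}\psi(n^{2/3}(x-1))$, where $\psi\ge0$ is a nonzero smooth function supported in $(1,2)$ and $c$ is small. The conditions hold with $\ep=n^{-1/3}$, and $F$ and $M_\pm$ have their Gaussian values. The ratio of $D_n$ to its Gaussian value is $\det(\mathbf 1-S)\le\e^{-\tr S}$, where $S$ is the Gram matrix of the first $n$ orthonormal polynomials of $\e^{-2nx^2}$ with respect to $\e^{-2nx^2}-\e^{-V}$. The Airy limit of the one-point density gives $\tr S\asymp n^{-1/3}$.
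\end{remark}

\section{Asymptotics of the Hankel Determinant for General Exponential Weights}
Let $I\ni0$ be an open interval, bounded or not. Following \cite[Definition 1.1]{LL}, we write $\e^{-V}\in\mathcal F(C^2)$ if the following hold for some constants $C$ and $\Lambda>1$.
\begin{itemize}
\item $V\in C^1(I)$, $V\ge0$, $V(0)=0$, and $V\to\infty$ at both ends of $I$.
\item $V''$ exists and is positive on $I\setminus\{0\}$, and $V''\le C(V')^2/V$ a.e.
\item $\mathsf T(x):=xV'(x)/V(x)\ge\Lambda$ for $x\neq0$, and $\mathsf T(x)\le C\mathsf T(y)$ whenever $0<x/y<1$.
\end{itemize}
For such $V$, (\ref{ends}) has a unique solution $a<0<b$, and $a,b$ tend to the ends of $I$ as $n\to\infty$ \cite[Chapter 2]{LL}. In this section constants may depend on the weight.

\begin{theorem}\label{LLthm}
Let $\e^{-V}\in\mathcal F(C^2)$, and let $0<\vt\le1$ with $\vt<3(\Lambda-1)$. As $n\to\infty$, (\ref{main}) holds with
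$$
\mathcal R_n=O\big(V(a)^{-\vt/3}+V(b)^{-\vt/3}\big)=o(1).
$$
If $I$ is bounded, the same is true for $V+\psi$, where $\psi\in C^2(\bar I)$ and $V+\psi$ is convex near the ends of $I$. In that case $[a,b]$ is the support of the equilibrium measure of $V+\psi$.
\end{theorem}
\begin{proof}
We may assume $\Lambda<2$. Choose $q\in(1,2]$ with $2-\Lambda<1/q<1-\vt/3$. We verify (H1)--(H3) with $\ep:=V_*^{-1/3}$, where $V_*:=\min\{V(a),V(b)\}$. Condition (H1) is trivial. By symmetry, it suffices to check the others for $x>0$.

For $0<x<y$, the assumptions on $\mathsf T$ give
\begin{equation}\label{grow}
V(x)\le\Big(\frac xy\Big)^\Lambda V(y),\qquad V'(x)\lesssim\Big(\frac xy\Big)^{\Lambda-1}V'(y),\qquad\ln\frac{V(y)}{V(x)}\gtrsim\mathsf T(x)\ln\frac yx.
\end{equation}
The function $L:=V/V'$ is Lipschitz, since $L'=1-VV''/(V')^2$. Put $\delta:=L(b)<b$ and $\ell(x):=b-x+\delta$. Then $[b-c\delta,b+c\delta]\subset I$, and on this interval
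\begin{equation}\label{near}
L\asymp\delta,\qquad V\asymp V(b),\qquad V''\lesssim V(b)\delta^{-2}.
\end{equation}
By convexity and (\ref{grow}), $V'(x_1)\le\frac12V'(b)$ at $x_1:=\max\{b-2\delta,cb\}$, if $c$ is small. By (\ref{near}), the integral of $V''$ over $[x_1,b-c'\delta]$ is then at least $\frac14V'(b)$, if $c'$ is small. On this interval $\e^{2p}\asymp(b-a)/\delta$. Hence (\ref{green}) gives
\begin{equation}\label{low}
m(x)\gtrsim V(b)\,\delta^{-1/2}\,\frac{r(x)^{3/2}}{\ell(x)},\qquad a<x<b.
\end{equation}
Letting $x\to b$, we get $\rho_+\lesssim\delta V(b)^{-2/3}$. Together with (\ref{near}), this proves (H3). Using (\ref{low}) on the right half of $[a,b]$ and its counterpart on the left half, we also find $m\gtrsim V_*$ on $[a/2,b/2]$. In particular, $n=\int m\,dp\gtrsim V_*$, so $\ep\gtrsim n^{-1/3}$.

Let $b/2\le x<b$. Then $\delta\lesssim L(x)$, and (\ref{grow}) gives $\ell\lesssim L(x)\big(1+\ln\frac{V(b)}{V(x)}\big)$. Therefore
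$$
V''(x)\ell^{3/2}\lesssim\frac{V(x)}{L(x)^{1/2}}\Big(1+\ln\frac{V(b)}{V(x)}\Big)^{3/2}\lesssim V(b)\delta^{-1/2}.
$$
By (\ref{low}), $r^2V''\lesssim m$ and $r^2V''\lesssim V(b)^{-1/3}m^{4/3}$. This is (H2) with bounded $\mathsf k$.

Let $0<x<b/2$, and put $y:=\min\{\frac32(x-a),\frac34b\}$. Then $y\ge\frac32x$ and $y\asymp r(x)$. For small $c$, the integral of $V''$ over $[cy,y]$ is at least $\frac12V'(y)$, and $p-p(x)$ is bounded on this interval. Thus $m(x)\gtrsim yV'(y)\ge V(y)$. By (\ref{grow}),
$$
x^2V''(x)\lesssim V(x)\mathsf T(x)^2\lesssim V(\tfrac32x)\lesssim(x/y)^\Lambda V(y).
$$
Since $\ep m^{1/3}\gtrsim1$ here, the inequality in (H2) holds with $\mathsf k=C(x/r)^{\Lambda-2}$. On a $p$-interval of length one, $r$ varies by a bounded factor, $x\lesssim r$ and $dp=dx/r$. As $q(2-\Lambda)<1$, the integral of $\mathsf k^q$ is bounded. Theorem \ref{gen} now gives the first assertion.

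Finally, let $I$ be bounded. Equations (\ref{ends}) for $V+\psi$ can be written as $\pm\int_a^b\e^{\pm p}(V+\psi)'dx=2\pi n$. Put
$$
J_+(b):=|I|^{1/2}\int_0^b\frac{V'(x)dx}{\sqrt{b-x}},\qquad J_-(a):=|I|^{1/2}\int_a^0\frac{|V'(x)|dx}{\sqrt{x-a}}.
$$
These functions are continuous and tend to infinity at the ends of $I$. As $a,b$ tend to these ends, the left-hand sides of the two equations are $J_\pm+o(J_++J_-)$. We apply the Poincar\'e-Miranda theorem on a rectangle on which each $J_\pm$ runs from $\pi n$ to $3\pi n$. For large $n$ it provides a solution, and $a,b$ tend to the ends of $I$.

The pointwise estimates above hold for the function (\ref{green}) with any $a<0<b$. By (\ref{low}), $\s\gtrsim V_*\sqrt r$. Adding $\psi$ changes $V''$ by $O(1)$, and changes $\s$ and $\s^*$ by $O(\sqrt r)$. Hence (H1)--(H3) persist. In particular $\s\ge0$ and $U\ge0$, so $\s$ is the equilibrium density. This completes the proof.
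\end{proof}

\begin{remark}
Theorem \ref{LLthm} covers all the Pollaczek-Jacobi type weights
$$
w(x)=(1-x)^\al(1+x)^\beta h(x)\exp\Big(-\frac{t_+}{(1-x)^{k_+}}-\frac{t_-}{(1+x)^{k_-}}\Big),
$$
where $\al,\beta\in\R$, $t_\pm,k_\pm>0$, and $h\in C^2[-1,1]$ is positive. It suffices to define $V$ by $V''=\max\{1,-(\ln w)''\}$ and $V(0)=V'(0)=0$.
\end{remark}

\begin{remark}
For the Freud weight $\e^{-|x|^k}$ with real $k>1$, the equilibrium measure is the Ullman distribution \cite{ST}. Here $b^k=n\sqrt\pi\,\Gamma(\frac k2)/\Gamma(\frac{k+1}2)$, $F=n^2(\ln\frac2b+\frac3{2k})$ and $M_\pm=2kn$. We obtain
$$
\ln D_n=n^2\Big(\ln\frac b2-\frac3{2k}\Big)+n\ln2\pi-\frac1{12}\ln\frac{kn}2+\zeta'(-1)+o(1).
$$
For $k>1$ this supplies the constant left undetermined in \cite{CKM}.
\end{remark}

\section{Asymptotics of the Hankel Determinant for the Pollaczek-Jacobi Type Weight}
We return to the weight (\ref{wei}) and assume $n+\al>0$. The endpoint equation and the density were computed in \cite[Section 4]{MC}. One has $-a=b=\sqrt{1-u^2}$, where
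\begin{equation}\label{uv}
t=\frac{2u^2(v-\al)}{1-u^2},\qquad v:=(n+\al)u.
\end{equation}
This is an increasing bijection between $v\in(\max\{\al,0\},n+\al)$ and $t\in(0,\infty)$.

Replace $x$ by $bx$ and put $y:=1-b^2x^2$. The potential becomes $V=t/y-\al\ln y$, and its density is $\frac1{2\pi}M(x)\sqrt{1-x^2}$, where
\begin{equation}\label{MV}
M(x)=\frac{4u(v-\al)}{y^2}+\frac{2vb^2}{uy},\qquad V''(x)=\frac{4u^2(v-\al)(4-3y)}{y^3}+\frac{2\al b^2(2-y)}{y^2}.
\end{equation}
The term $-\al\ln y$ contributes $2\al b^2/(uy)$ to $M$. For $x=\cos\theta$ we have $y=\frac14|1+u-(1-u)\e^{2i\theta}|^2$. Hence the odd Fourier coefficients of $V$ vanish, and
$$
V_0=\frac tu+2\al\ln\frac2{1+u},\qquad V_{2j}=\Big(\frac{1-u}{1+u}\Big)^j\Big(\frac tu+\frac\al j\Big).
$$
Summing the series (\ref{F}) and using (\ref{uv}), we find that (\ref{main}) reads $\ln D_n(t)=E_n(t)+\mathcal R_n$, where
\begin{align}
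E_n(t):={}&\frac{n^2}2\ln\frac{1-u}2+\frac{(n+2\al)^2}2\ln\frac{1+u}2-\al^2\ln u-\frac{(7+u^2)(v-\al)^2}{4(1-u^2)}-\al(v-\al)\nonumber\\
&+n\ln2\pi+\zeta'(-1)-\frac1{12}\ln\frac{v(3-u^2)-2\al}{2u^3}.\label{En}
\end{align}

\begin{theorem}\label{large}
There is an absolute constant $C$ such that, whenever $v\ge|\al|$ and $nu\ge C$,
$$
|\ln D_n(t)-E_n(t)|\le C(nu)^{-1/3}.
$$
\end{theorem}
\begin{proof}
We verify (H1)--(H3) with $q=2$ and $\ep=(nu)^{-1/3}$. Since $|\al|\le v$, we have $4|\al|b^2/(uy)\le2M$, and so $\s^*\le3\s$. Next,
$$
n=(n+\al)(1-u)+(v-\al)\le3(n+\al)b^2+u(v-\al).
$$
Thus (\ref{MV}) gives $M\ge2n/(3y)$ and $|V''|\le4uM/y$ for $0<y\le1$. On $[-1,1]$ we have $y\ge\max\{u^2,1-x^2\}$. It follows that
$$
|V''|\sqrt{1-x^2}\le4M,\qquad |V''|M^{-4/3}\lesssim un^{-1/3}y^{-2/3}\le\ep,
$$
which is (H2) with constant $\mathsf k$. For $1\le|x|<1/b$ we have $y\le u^2$, and (\ref{MV}) shows that $V''\ge0$. Finally, $\rho_\pm/\ep\lesssim\ep u^2$. Hence $y\asymp u^2$ and $M\asymp M_\pm$ on the intervals in (H3), and the same estimate gives $V''\lesssim\ep M_\pm^{4/3}$ there. We conclude by Theorem \ref{gen} with $\vt=1$.
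\end{proof}

\begin{remark}
The condition $v\ge|\al|$ is automatic for $\al\ge0$. For fixed real $\al$, both conditions hold as soon as $n$ and $n^2t$ are large, and then $nu\asymp\min\{n,(n^2t)^{1/3}\}$.
\end{remark}

We next fix $t$ and obtain the complete expansion.

\begin{theorem}\label{fixed}
Let $\al\in\R$ and $t>0$ be fixed. There are coefficients $d_j=d_j(t,\al)$ such that, for every $J\ge1$, as $n\to\infty$,
\begin{align*}
\ln D_n(t)={}&-n^2\ln2-\frac{9t^{2/3}}{2^{8/3}}n^{4/3}+n\ln\frac{2\pi}{4^\al}-\frac{3t^{1/3}(t-8\al)}{2^{10/3}}n^{2/3}-\frac{3\al t^{2/3}}{2^{2/3}}n^{1/3}+\frac{12\al^2-5}{36}\ln n\\
&+\frac{t^2}{48}+\frac{5\al t}6+\frac{1-6\al^2}{18}\ln t+\zeta'(-1)-\frac{\ln3}{12}+\frac{1-60\al^2}{36}\ln2+\sum_{j=1}^{J-1}\frac{d_j}{n^{j/3}}+O(n^{-J/3}).
\end{align*}
In particular, the constants of \cite{MC} are given by (\ref{consts}).
\end{theorem}
\begin{proof}
Substitute $n+\al=v/u$ and $v=\frac t{2u^2}+\al-\frac t2$ in (\ref{En}), and expand as $u\to0$. This gives
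\begin{align*}
E_n(t)={}&-\big[(n+\al)^2+\al^2\big]\ln2+n\ln2\pi-\frac{9t^2}{16}\Big(\frac1{u^4}-\frac1{u^2}\Big)+\frac{t^2}{48}+\frac{\al t}{12}+\frac{3\al^2}2\\
&+\Big(\frac5{12}-\al^2\Big)\ln u-\frac1{12}\ln\frac{3t}4+\zeta'(-1)+O(u^2).
\end{align*}
With $X:=(2(n+\al)/t)^{2/3}$, equation (\ref{uv}) yields
$$
\frac1{u^2}=X+\frac23\Big(1-\frac{2\al}t\Big)+\frac1{9X}\Big(1-\frac{2\al}t\Big)^2+O(X^{-2}).
$$
By Theorem \ref{large}, the stated formula therefore holds up to $o(1)$.

It remains to show that a complete expansion exists. Put $\tau:=n^{-1/3}$. By (\ref{uv}), $u/\tau$ and $\tau^2v$ are analytic and nonzero at $\tau=0$. We apply the steepest descent method of \cite{DKMVZ} to the rescaled weight. The phase is $\varphi(z):=\frac12\int_1^zM(x)\sqrt{x^2-1}\,dx$, and the outer parametrix is the matrix $N$ from Lemma \ref{herm}. We use Airy parametrices in the shrinking discs $|z\mp1|\le cu^2$, and we take as lens the rhombus with vertices $\pm1$ and $\pm ic$, with $c$ small.

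In the rhombus, $1-z^2$ and $y=u^2+b^2(1-z^2)$ have small arguments. So (\ref{MV}) gives $\Re(M\sqrt{1-z^2})\gtrsim n|1-z^2|^{1/2}/|y|$. Integrating vertically, we obtain $-\Re\varphi\gtrsim nu$ on the sides of the rhombus outside the discs. On the real tails outside the discs we have $U\gtrsim nu$, and the weight vanishes to infinite order at $\pm1/b$. Since $N=O(u^{-1/2})$ there, the jumps of the error matrix on all these contours are $\mathbf 1+O(\e^{-c/\tau^2})$.

Put $z=1+u^2\omega$. By (\ref{MV}), $\varphi=\tau^{-2}\omega^{3/2}\psi(\omega,\tau)$, where $\psi$ is analytic and nonzero near $(0,0)$. Thus $\varphi^{2/3}$ is conformal in the disc. The jump on its boundary has the uniform expansion $\mathbf 1+\sum_{j\ge1}NC_jN^{-1}\varphi^{-j}$, where the $C_j$ are constant matrices from the Airy series. Its $j$th term is $\tau^{2j-1}$ times a function analytic in $\tau$. Hence this jump is $\mathbf 1+O(\tau)$ and has a complete expansion in powers of $\tau$, uniformly on $|\omega|=c$. The same holds at $-1$.

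The contour consists of a bounded number of segments and circles, so its Cauchy operators are uniformly bounded on $L^2$ \cite{David}. The error matrix is therefore given by a Neumann series. Up to exponentially small terms, only the two circles contribute. In the variables $\omega$, the Cauchy kernel is independent of $\tau$ on each circle and analytic in $\tau$ between the circles. So the coefficient $R_1$ of $1/z$ in the error matrix at infinity is $o(1)$ and has a complete expansion in powers of $\tau$. Undoing the transformations gives
$$
h_n=\pi b\,\Big(\frac b2\Big)^{2n}\e^{-V_0}\big(1-2i(R_1)_{12}\big).
$$
Thus $\ln h_n+n\ln4$ has a complete expansion in the powers $n^{-j/3}$, $j\ge-1$. By (\ref{heine}) and the Euler-Maclaurin formula, $\ln D_n(t)$ has a complete expansion in powers of $n^{-1/3}$, together with a multiple of $\ln n$. Its non-decaying terms were identified above.
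\end{proof}

\begin{remark}
The proof shows that the recurrence coefficient $\beta_n=h_n/h_{n-1}$ has a complete expansion in powers of $n^{-1/3}$ with leading term $\frac14$. This justifies the ansatz in \cite{MC}, so the difference equations given there compute the $d_j$. The value of $\tilde c_1(\al)$ needs only the asymptotics of $h_n$, whereas $\tilde c_0(\al)$ depends on Theorem \ref{gen}.
\end{remark}

Finally, we include the regime in which $n^2t$ stays bounded. Let $\al>-1$, and let $\{\xi_j\}$ be the Bessel point process on $(0,\infty)$, with kernel
$$
\frac{J_\al(\sqrt\xi)\sqrt{\xi'}J_\al'(\sqrt{\xi'})-\sqrt\xi J_\al'(\sqrt\xi)J_\al(\sqrt{\xi'})}{2(\xi-\xi')}.
$$
Its density is $O(\xi^{-1/2})$ at infinity, so $\sum_j1/\xi_j<\infty$ almost surely. The function
$$
\Delta(s,\al):=\E\exp\Big(-2s\sum_j\frac1{\xi_j}\Big),\qquad s\ge0,
$$
is therefore positive and continuous. It is the double scaled determinant of \cite{CC,CCF}, and it is a tau function of Painlev\'e III; see \cite{ABGS}. We also put
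$$
\mathcal E(v):=-\frac94v^2+\frac92\al v-\frac34\al^2-\al^2\ln v-\frac1{12}\ln\frac{3v-2\al}{v^3}+2\ln\frac{G(1+\al)}{(2\pi)^{\al/2}}-2\zeta'(-1).
$$

\begin{theorem}\label{unif}
Let $\al>-1$ be fixed. As $n\to\infty$, uniformly for $0<t<\infty$,
\begin{equation}\label{all}
\ln D_n(t)=E_n(t)+2\ln\Delta\big(v^2(v-\al),\al\big)-\mathcal E(v)+o(1).
\end{equation}
Moreover, as $s\to\infty$,
\begin{equation}\label{p3}
\ln\Delta(s,\al)=-\frac98s^{2/3}+\frac{3\al}2s^{1/3}+\frac{1-6\al^2}{36}\ln s+\ln\frac{G(1+\al)}{(2\pi)^{\al/2}}-\zeta'(-1)-\frac{\ln3}{24}+O(s^{-1/9}).
\end{equation}
\end{theorem}
\begin{proof}
We first show that, uniformly for bounded $s\ge0$,
\begin{equation}\label{bessel}
D_n(2s/n^2)/D_n(0)\to\Delta(s,\al)^2.
\end{equation}
Separating even and odd powers factors $D_n(t)$ into two Hankel determinants for the weights $y^\al(1-y)^{\mp1/2}\e^{-t/y}$ on $(0,1)$, of orders $l=\lceil n/2\rceil$ and $l=\lfloor n/2\rfloor$. Each factor, divided by its value at $t=0$, is $\E\exp(-t\sum1/y_j)$ in a Jacobi ensemble.

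The kernel of the points $4l^2y_j$ converges to the Bessel kernel, uniformly on bounded sets after division by $(\xi\xi')^{\al/2}$ \cite{KV}. Hence the expectation converges if the sum is restricted to $4l^2y_j\le B$. The one-point density is $O(l/\sqrt{y(1-y)})$ for $y\ge l^{-2}$ \cite{Nevai}, so the omitted part of $t\sum1/y_j$ has mean $O(sB^{-1/2})$. Letting $B\to\infty$ proves (\ref{bessel}) for each $s$. The convergence is locally uniform, because the functions are monotone and the limit is continuous.

The Jacobi determinant has the classical asymptotics (see, e.g., \cite{DIK})
$$
\ln D_n(0)=-\big[(n+\al)^2+\al^2\big]\ln2+n\ln2\pi+\Big(\al^2-\frac14\Big)\ln n+\frac{\ln2}{12}+3\zeta'(-1)-2\ln\frac{G(1+\al)}{(2\pi)^{\al/2}}+o(1).
$$
Put $u=v/(n+\al)$ in (\ref{En}), and note that $3v-2\al\ge v$. We find that $E_n(t)-\ln D_n(0)-\mathcal E(v)\to0$, uniformly for $\max\{\al,0\}<v\le v_1$ and any fixed $v_1$. In this range, (\ref{uv}) gives $n^2t/2=v^2(v-\al)+o(1)$. By (\ref{bessel}), formula (\ref{all}) holds uniformly for $v\le v_1$.

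Now fix a large $v$ and let $n\to\infty$ in Theorem \ref{large}. We obtain
\begin{equation}\label{match}
\big|2\ln\Delta\big(v^2(v-\al),\al\big)-\mathcal E(v)\big|\le Cv^{-1/3}.
\end{equation}
By (\ref{match}) and Theorem \ref{large}, the error in (\ref{all}) is $O(v_1^{-1/3})$ for all $v\ge v_1$ when $v_1$ is large. Since $v_1$ is arbitrary, (\ref{all}) holds uniformly for all $t>0$.

Lastly, $s=v^2(v-\al)$ gives $v=s^{1/3}+\frac\al3+\frac{\al^2}9s^{-1/3}+O(s^{-2/3})$. Substituting this in (\ref{match}) yields (\ref{p3}).
\end{proof}

\begin{remark}
The constant proposed in \cite{CC,CCF} is $\ln[G(1+\al)(2\pi)^{-\al/2}]$. It was found from a recursion in $\al$, which cannot detect the $\al$-independent term $-\zeta'(-1)-\frac1{24}\ln3$ in (\ref{p3}). For $\al\le-1$ the determinant $D_n(0)$ does not exist. Theorems \ref{large} and \ref{fixed} still apply, but we do not treat bounded $n^2t$ in that case.
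\end{remark}

\end{document}
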